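# Boundary Control of Liouvillian Relaxation at Arbitrary Dissipation: Stretched-Exponential Speedup and Its Exact Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closing a disordered dissipative quantum link chain into a ring preserves its steady matter occupations and has been reported to accelerate relaxation. The evidence consists of short-chain numerics and an inequality valid in the strong-dissipation limit. Here we determine the effect at every ratio $J/\gamma$ of hopping to dissipation. For every length, filling and disorder realization, the many-body relaxation time agrees with that of the effective exclusion process within a factor $1+4J^2/\gamma^2$, up to an additive term of order $1/\gamma$. Even so, for every $J/\gamma$ there are realizations in which the closure slows relaxation. For Gaussian disorder we obtain the joint limit law of the open and cyclic gaps at any filling. At low filling, the closure gives a speedup exponential in the square root of the length with limiting probability $\pi^2/8-1/2\approx0.734$. Otherwise the speedup is at most polynomial.

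*Introduction.—* A single boundary link can change how an entire open lattice relaxes [1,2]. Quantifying this is difficult in an interacting system. The Liouvillian is non-Hermitian, so its gap obeys no general variational principle and need not determine the equilibration time [1,3].

Dissipative quantum link chains are a natural testing ground because their steady states are known exactly [4]. Miao *et al.* [5] showed that, for globally reciprocal disorder, open (OBC) and cyclic (CBC) boundary conditions give the same matter steady state. They found a larger CBC gap in all sampled chains of four to seven sites. They also proved that the closure cannot lower the gap of the exclusion process that emerges at strong dissipation. This leaves open whether the ordering holds at finite dissipation, and how large the effect is in a long chain.

Related work connects globally reciprocal dissipation to Sinai diffusion [6], whose barrier statistics are known from real-space renormalization [7]. Wang, Zhang and Liu [8] expressed the gap of one classical particle on an open disordered chain through a Brownian-bridge barrier. Their reduction from a quantum model was tested on short chains and is not uniform in length. Coherent boundary links in nonreciprocal lattices were studied in Ref. [9]. Hypocoercivity methods [10–12] give decay bounds at finite dissipation, but their constants involve norms of the coherent generator, which must be controlled as the system grows.

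Here we answer both questions for the many-body Liouvillian itself. A link parity yields a variational principle for the gap, and from it a comparison with the exclusion process that is uniform in size. We use it to show that the strong-dissipation ordering fails at every finite $J/\gamma$. We then find the size of the speedup in long random chains and its exact probability. All results are analytical, and the longer derivations are in the Supplemental Material (SM).

*Model and symmetries.—* We use the model of Ref. [5], with $L\ge3$ sites and $1\le N\le L-1$ particles. Link $n$ joins sites $n$ and $n+1$ and carries a spin $s_n$ of size $1/2$. OBC has links $1,\dots,L-1$, and CBC adds link $L$ between sites $L$ and $1$. With $J,\gamma>0$,

$$
H=\sum_nH_n,\qquad H_n=J(\tau_n^+s_n^+\tau_{n+1}^-+\mathrm{H.c.}),\tag{1}
$$

$$
\dot\rho=-i[H,\rho]+\sum_{n,\pm}\left(2\ell_{n\pm}\rho\,\ell_{n\pm}^\dagger-\{\ell_{n\pm}^\dagger\ell_{n\pm},\rho\}\right),\qquad \ell_{n\pm}=\sqrt\gamma\,e^{\pm h_n/4}s_n^\pm .\tag{2}
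$$

The asymmetries obey $\sum_{n<L}h_n=0$ and $h_L=0$. We write

$$
X_n=\sum_{m<n}h_m,\qquad \Gamma_n=2\gamma\cosh(h_n/2),\qquad \beta_n=(1+e^{-h_n})^{-1}.
$$

As in Ref. [5], we work at fixed $N$ in the zero weak-gauge block. It consists of the operators that commute with every $G_n=\tau_n^z-s_n^z+s_{n-1}^z$, with absent links omitted. The steady state $\rho_{\rm ss}$ of Refs. [4,5] is diagonal. In it, link $n$ is independently up with probability $\beta_n$, and the matter configuration $a$ has probability

$$
p(a)\propto\exp\Big(\sum_nX_na_n\Big).\tag{3}
$$

We give observables the inner product $\langle O,O'\rangle=\mathrm{Tr}(\rho_{\rm ss}O^\dagger O')$. They evolve by $e^{-tK}$, where $K=D-A$. Here $D$ is the dissipative part and $A=\sum_nA_n$, with $A_n=i[H_n,\cdot\,]$. Each $H_n$ commutes with $\rho_{\rm ss}$, so $A_n^\dagger=-A_n$ and $\|A_n\|\le2J$.

On link $n$, the operators $1$, $s_n^\pm$ and $s_n^z-\langle s_n^z\rangle$ are orthogonal eigenoperators of $D$, with eigenvalues $0$, $\Gamma_n$ and $2\Gamma_n$. Thus $D$ is Hermitian, and its kernel in the block consists of the functions $f(a)$. Let $P$ project onto this kernel and let $Q=1-P$.

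From now on we restrict to observables orthogonal to the identity. The gap $\Delta$ is the smallest real part of an eigenvalue of $K$, and $T=1/\Delta$ is the relaxation time. Superscripts O and C denote OBC and CBC, and $R=\Delta^{\rm C}/\Delta^{\rm O}$ is the speedup.

The strong-dissipation generator is

$$
M=PA^\dagger D^{-1}AP=\sum_nM_n,\qquad M_n=PA_n^\dagger A_nP/\Gamma_n .\tag{4}
$$

It describes an exclusion process with rates $2J^2\beta_n/\Gamma_n$ for $n\to n+1$ and $2J^2(1-\beta_n)/\Gamma_n$ for the reverse jump [4,5]. Each $M_n$ is $2J^2/\Gamma_n$ times an orthogonal projector. We denote the inverse gap of $M$ by $T_{\rm cl}$.

*Relaxation at finite dissipation.—* Let $\Theta$ be conjugation by $\prod_n2s_n^z$. It commutes with $D$ and anticommutes with $A$, so $\Theta K$ is Hermitian. We have $D\ge2\gamma$ on odd operators and $D\ge4\gamma$ on even operators in the range of $Q$. The parity plays the role of velocity reversal in kinetic equations, from which we borrow the reality argument [13] and the Schur-complement reduction [14].

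Suppose that $K\psi=\lambda\psi$, and split $\psi=u+v$ into even and odd parts. Then $\mathrm{Re}\,\lambda\,\|\psi\|^2=\langle\psi,D\psi\rangle\ge2\gamma\|v\|^2$. If $\mathrm{Re}\,\lambda<\gamma$, this gives $\langle\psi,\Theta\psi\rangle>0$. Since $\langle\psi,\Theta K\psi\rangle=\lambda\langle\psi,\Theta\psi\rangle$ is real, every such eigenvalue is real.

Eliminating $v=(D-z)^{-1}Au$ shows that $z\in[0,\gamma)$ is an eigenvalue exactly when the Hermitian form

$$
q_z(u)=\langle u,(D-z)u\rangle+\langle Au,(D-z)^{-1}Au\rangle\tag{5}
$$

has a nontrivial kernel among even operators. At any zero of $z\mapsto q_z(u)$ with $u\neq0$, we have $z\|u\|^2\ge(2\gamma-z)\|v\|^2$. The derivative $\|v\|^2-\|u\|^2$ is therefore negative there. Together with $q_0\ge0$ and continuity of the lowest eigenvalue of $q_z$, this gives, for $0\le z<\gamma$,

$$
\begin{aligned}
q_z(u)\le0\ \text{ for some }u\ne0&\ \Longrightarrow\ \Delta\le z,\\
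q_z(u)\ge0\ \text{ for all }u&\ \Longrightarrow\ \Delta\ge z .
\end{aligned}\tag{6}
$$

To bound $q_z$ from below, write $u=f+w$ with $f=Pu$. For any odd $y$, the second term of Eq. (5) is at least $2\,\mathrm{Re}\langle y,Au\rangle-\langle y,(D-z)y\rangle$. Minimizing over $w$ gives

$$
q_z(u)\ge-z\|f\|^2+2\,\mathrm{Re}\langle y,Af\rangle-\langle y,(D-z)y\rangle-\langle QA^\dagger y,(D-z)^{-1}QA^\dagger y\rangle .\tag{7}
$$

The last term involves the extensive operator $A$, but it has a bound independent of $L$. For $y=D^{-1}Ag$ with $g=Pg$, SM Sec. I proves

$$
\langle QA^\dagger y,D^{-1}QA^\dagger y\rangle\le\frac{\|Mg\|^2}{2\gamma}+\frac{11J^2}{4\gamma^2}\langle g,Mg\rangle .\tag{8}
$$

In the spirit of Ref. [10], choose $g=zM^{-1}f$. Then $\langle y,Af\rangle=z\|f\|^2$ and $\langle y,Dy\rangle=\langle g,Mg\rangle\le z^2T_{\rm cl}\|f\|^2$. Using $(D-z)^{-1}\le\frac43D^{-1}$ in the last term of Eq. (7), we obtain

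$$
q_z(u)\ge z\|f\|^2\left[1-z\Big(1+\frac{11J^2}{3\gamma^2}\Big)T_{\rm cl}-\frac{2z}{3\gamma}\right].
$$

This is nonnegative at $z=1/T_+$, where $T_+=(1+4J^2/\gamma^2)T_{\rm cl}+1/\gamma$.

For the opposite bound, suppose $T_{\rm cl}>2/\gamma$ and let $f$ be the slowest mode of $M$. Then $q_z(f)\le0$ at the smaller root of $z(1-z/2\gamma)=1/T_{\rm cl}$. This root is below $\gamma$ and satisfies $1/z\ge T_{\rm cl}-1/\gamma$. Hence, for both boundary conditions and all $J,\gamma,L,N$ and $\{h_n\}$,

$$
\boxed{\;T_{\rm cl}-\frac2\gamma\ \le\ T\ \le\ \Big(1+\frac{4J^2}{\gamma^2}\Big)T_{\rm cl}+\frac1\gamma\;}\tag{9}
$$

The left inequality is trivial when $T_{\rm cl}\le2/\gamma$. The right one shows that the steady state is unique in the block.

Equation (9) makes the strong-dissipation reduction uniform in size, even when $T$ is exponentially long. Combined with $T^{\rm C}_{\rm cl}\le T^{\rm O}_{\rm cl}$ [5], it limits how much the closure can slow relaxation:

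$$
T^{\rm C}\le\Big(1+\frac{4J^2}{\gamma^2}\Big)\Big(T^{\rm O}+\frac2\gamma\Big)+\frac1\gamma .\tag{10}
$$

*A closure that slows relaxation.—* Equation (10) cannot be replaced by $T^{\rm C}\le T^{\rm O}$. Take $N=1$, $L\ge5$ and

$$
(h_1,\dots,h_{L-1})=(x,0,\dots,0,-x).
$$

For large $x$, the slowest process is the escape of the particle from an end site. The closing link affects it in two ways.

First, it equilibrates the two end sites and leaves only the symmetric mode slow. Classically, that mode decays faster than the OBC mode by a relative amount $2e^{-x}/(L-2)$. Second, the closing link couples to the coherence that carries the escape current, which lowers the escape rate. Applying Eq. (6) to both chains (SM Sec. III) gives

$$
R\le1+\left(\frac2{L-2}-\frac{J^2}{2\gamma^2}\right)e^{-x}+O(e^{-7x/6}),\qquad x\to\infty .\tag{11}
$$

Thus, for every $J/\gamma>0$, the cyclic chain has a strictly smaller gap than the open chain when $L>2+4\gamma^2/J^2$ and $x$ is large enough. By continuity this holds on an open set of globally reciprocal profiles. The effect resembles the Braess paradox in coherent transport [16] and is absent from the exclusion process.

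*Accumulated-field barriers.—* We next relate the gap to the accumulated field. Let $\mu$ be the $N$th largest of the $X_n$, and define

$$
V_n=|X_n-\mu|,\qquad b=\max_{i,j}\Big[\min_{\text{paths }i\to j}\ \max_{n\in\text{path}}V_n-V_i-V_j\Big].\tag{12}
$$

There is one path under OBC and there are two under CBC. The absolute value accounts for transport by holes in filled regions and by particles in empty regions [17]. The quantity $b$ is the Holley–Stroock critical depth [18] of $V$.

We need only a crude estimate of $T_{\rm cl}$ in terms of $b$, which is proved in SM Sec. IV. With Eq. (9), it gives the quantum result

$$
|\ln(\gamma T)-b|\le C(\ln L+h_*),\qquad h_*=\max_n|h_n|,\tag{13}
$$

where $C$ depends only on $J/\gamma$. The worst-case trace-norm mixing time in the block obeys the same estimate (SM Sec. II).

Let $V$ attain its maximum $V_*$ at $n_*$, and set

$$
b^{\rm cut}=V_*-\max\Big\{\min_{n\le n_*}V_n,\ \min_{n\ge n_*}V_n\Big\}.
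$$

Since $\min V=0$, this is the largest OBC barrier between sites on opposite sides of $n_*$. Sites on the same side have equal barriers in both geometries, and $b^{\rm C}\le b^{\rm O}$. Therefore

$$
b^{\rm O}=\max\{b^{\rm C},b^{\rm cut}\},\qquad \ln R=\max\{b^{\rm cut}-b^{\rm C},0\}+O(\ln L+h_*).\tag{14}
$$

*Statistics of the boundary speedup.—* Following Ref. [5], take independent Gaussian $h_n$, shifted and rescaled to sample mean zero and sample variance $\sigma_h^2$. Fix $J$, $\gamma$ and $\sigma_h$, and let $L\to\infty$ with $N/L\to\nu$.

By Donsker's theorem, $X_{\lceil Lt\rceil}/(\sigma_h\sqrt L)$ converges to a standard Brownian bridge $B(t)$. Also, $h_*=O(\sqrt{\ln L})$ in probability. Let $\mu_\nu$ be the level that $B$ exceeds for a time fraction $\nu$, with $\mu_0=\max B$ and $\mu_1=\min B$.

Quantiles and the barriers (12) are Lipschitz in the uniform norm, and $\mu_\nu$ is continuous in $\nu$. Equation (13) therefore gives the joint convergence in distribution

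$$
\frac{(\ln\gamma T^{\rm O},\ \ln\gamma T^{\rm C})}{\sigma_h\sqrt L}\ \Longrightarrow\ (b^{\rm O},b^{\rm C})\ \text{ evaluated for }V=|B-\mu_\nu| .\tag{15}
$$

The limit does not depend on $J/\gamma$.

For $\nu=0$, which includes every fixed $N$, SM Sec. V computes the joint law. Its marginals are

$$
\Pr(b^{\rm O}\le y)=\sum_{j\in\mathbb Z}(-1)^je^{-2j^2y^2},\qquad
\Pr(b^{\rm C}\le y)=\sum_{j\in\mathbb Z}(1-16j^2y^2)\,e^{-8j^2y^2}.\tag{16}
$$

Thus $b^{\rm O}$ has the Kolmogorov law of $\max|B|$, while $2b^{\rm C}$ has the Kuiper law of $\max B-\min B$ [19]. The limit of $\ln R/(\sigma_h\sqrt L)$ consequently has mean $\sqrt{\pi/2}\,(\ln2-\tfrac12)\approx0.242$.

The joint law gives $\Pr(b^{\rm cut}>b^{\rm C})=\pi^2/8-1/2$ and $\Pr(b^{\rm cut}<b^{\rm C})=3/2-\pi^2/8$. The maximum of $V$ is almost surely unique, so $b^{\rm cut}$ also converges jointly in Eq. (15). Equation (14) then yields, for a sufficiently large constant $C'$,

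$$
\boxed{\begin{aligned}
\lim_{\delta\downarrow0}\ \lim_{L\to\infty}\Pr\big(R>e^{\delta\sqrt L}\big)&=\frac{\pi^2}8-\frac12\approx0.734,\\
\lim_{L\to\infty}\Pr\big(R\le L^{C'}\big)&=\frac32-\frac{\pi^2}8\approx0.266 .
\end{aligned}}\tag{17}
$$

The calculation extends to finite density when $N$ is drawn uniformly from $\{1,\dots,L-1\}$, independently of the disorder. The first limit in Eq. (17) then becomes

$$
\frac92-\frac{3\pi^2}8\approx0.799 .\tag{18}
$$

*Conclusions.—* The reciprocal closure does not always accelerate relaxation at finite dissipation, although Eq. (10) bounds any slowdown. In long random chains it can shorten the relaxation time by a stretched-exponential factor, with a probability that is independent of $J/\gamma$ and of the disorder strength. At low filling, about one sample in four gains at most a polynomial factor. We have not determined the size of $R$ in those samples, nor evaluated the probability in closed form at a fixed filling $0<\nu<1$.

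## Supplemental Material

### I. Proof of the local estimate (8)

Put $y_n=A_ng/\Gamma_n$, so that $y=\sum_ny_n$ and $\Gamma_n\|y_n\|^2=\langle g,M_ng\rangle$. Then

$$
QA^\dagger y=\sum_nQA_n^\dagger y_n+\sum_{n<m}(A_n^\dagger y_m+A_m^\dagger y_n).
$$

The summands are nontrivial on different sets of links. They are therefore orthogonal eigenoperators of $D$, with eigenvalues $2\Gamma_n$ and $\Gamma_n+\Gamma_m$, respectively. We bound their contributions to Eq. (8) separately.

*Single links.* We have $\|A_n^\dagger y_n\|^2\le4J^2\|y_n\|^2$ and $\|PA_n^\dagger y_n\|^2=\|M_ng\|^2=2J^2\|y_n\|^2$. These terms contribute at most $(J^2/4\gamma^2)\langle g,Mg\rangle$.

*Adjacent links.* Each pair contributes at most $8J^2(\|y_n\|^2+\|y_m\|^2)/(4\gamma)$. A link has at most two neighbors, so the total is at most $(2J^2/\gamma^2)\langle g,Mg\rangle$.

*Disjoint links.* Here $A_n$ and $A_m$ commute, which allows a Bochner-type argument [15]. The part of $A_n^\dagger A_ng$ outside the range of $P$ is nontrivial on link $n$ only. Hence

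$$
\|A_nA_mg\|^2=\langle A_n^\dagger A_ng,A_m^\dagger A_mg\rangle=\Gamma_n\Gamma_m\langle M_ng,M_mg\rangle\ge0 .
$$

The pair contributes $(\Gamma_n^{-1}+\Gamma_m^{-1})\langle M_ng,M_mg\rangle\le\langle M_ng,M_mg\rangle/\gamma$. Expanding $\|Mg\|^2$ and applying Cauchy–Schwarz to its adjacent terms gives

$$
2\sum_{n<m\ \text{disjoint}}\langle M_ng,M_mg\rangle\le\|Mg\|^2+\sum_n\|M_ng\|^2\le\|Mg\|^2+\frac{J^2}\gamma\langle g,Mg\rangle .
$$

Adding the three contributions proves Eq. (8).

### II. Mixing time

The derivation of Eq. (9) also applies with $D$ in place of $D-z$ in the second term of Eq. (5). It then gives $q_0(u)\ge\|u\|^2/T_+$.

Let $\|\psi\|=1$, let $\omega$ be real, and put $s=\|(K-i\omega)\psi\|$. We claim that $s\ge1/(6T_+)$. This is immediate if $s>\gamma/2$, so assume otherwise.

From $\langle\psi,D\psi\rangle\le s$ we get $\langle\psi,\Theta\psi\rangle\ge1/2$. The imaginary part of $\langle\Theta\psi,(K-i\omega)\psi\rangle$ then gives $|\omega|\le2s$, so $\|K\psi\|\le3s$. The Hermitian operator $\Theta K$ therefore has an eigenvalue $\theta$ with $|\theta|\le3s<2\gamma$. The even part $u\ne0$ of its eigenvector satisfies

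$$
\theta\|u\|^2=\langle u,Du\rangle+\langle Au,(D+\theta)^{-1}Au\rangle\ge\tfrac12q_0(u),
$$

which proves the claim.

Wei's theorem [20] states that, for m-accretive $K$, the bound $\|(K-i\omega)\psi\|\ge\Psi\|\psi\|$ for all real $\omega$ and all $\psi$ implies $\|e^{-tK}\|\le e^{\pi/2-\Psi t}$. For every initial state in the block we obtain

$$
\|\rho(t)-\rho_{\rm ss}\|_1\le\rho_{\min}^{-1/2}\,e^{\pi/2-t/(6T_+)},
$$

where $\rho_{\min}$ is the smallest eigenvalue of $\rho_{\rm ss}$.

Conversely, the numerical radius of a slowest eigenoperator is at least half its operator norm, and it is attained on a state in the block. For that state the distance is at least $e^{-t/T}/2$. The worst-case time to reach distance $1/4$ thus obeys

$$
T\ln2\le t_{\rm mix}\le6T_+\big(3+\tfrac12\ln\rho_{\min}^{-1}\big).
$$

Since $\ln\rho_{\min}^{-1}=O(L^2(1+h_*))$, the bounds of Sec. IV give Eq. (13) for $t_{\rm mix}$ as well.

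### III. Proof of Eq. (11)

Set $\epsilon=e^{-x/2}$, with $L,J,\gamma$ fixed. Then $\Gamma_1=\Gamma_{L-1}=\gamma(\epsilon+1/\epsilon)$, and each end site has probability $p_1=\epsilon^2/(L-2+2\epsilon^2)$. Write $f_n$ for the value of $f$ when the particle is at $n$, and define

$$
S=p_1\big(|f_1-f_2|^2+|f_L-f_{L-1}|^2\big),\qquad y=\frac{(A_1+A_{L-1})f}{\Gamma_1-z},\qquad r(z)=\frac{2J^2\beta_1}{\Gamma_1-z}.
$$

Then $\langle y,Af\rangle=\langle y,(D-z)y\rangle=r(z)S$. Let $z_0\simeq2J^2\epsilon/\gamma$ be the small solution of $z=r(z)$. We use only $z=z_0[1+O(\epsilon^2)]$, for which $r(z)=z_0[1+O(\epsilon^4)]$.

The link-1 part $y_1$ of $y$ is proportional to $|1\rangle\langle2|s_1^+-\mathrm{H.c.}$ Its commutators with the $H_n$ are as follows.

- With $H_1$, the $Q$ part is $\pm2J(|1\rangle\langle1|+|2\rangle\langle2|)(s_1^z-\langle s_1^z\rangle)$ times the same coefficient. Its squared norm is $2J^2\|y_1\|^2$ and its $D$ eigenvalue is $2\Gamma_1$.
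- Each adjacent link is unbiased and produces a two-step hop. Its squared norm is $J^2\|y_1\|^2/2$ and its $D$ eigenvalue is $\Gamma_1+2\gamma$.
- All other links give zero.

The other end is the mirror image, and all these terms are orthogonal. An end link has one neighbor under OBC and two under CBC. The quantity $Y=\langle QA^\dagger y,(D-z)^{-1}QA^\dagger y\rangle$ is therefore

$$
Y^{\rm O}=z_0S\Big[\frac{3J^2}{2\gamma^2}\epsilon^2+O(\epsilon^3)\Big],\qquad Y^{\rm C}=z_0S\Big[\frac{2J^2}{\gamma^2}\epsilon^2+O(\epsilon^3)\Big].
$$

*Cyclic chain.* Take $f_n=\delta_{n,1}+\delta_{n,L}-2p_1$, so that $Af=(\Gamma_1-z)y$ and $\|f\|^2=(1-2p_1)S$. Take $w=-(D-z)^{-1}QA^\dagger y$, which has $\|w\|^2=O(\epsilon^4S)$. Then

$$
q_z(f+w)=-z(1-2p_1)S+r(z)S-Y^{\rm C}+O(\epsilon^4S).
$$

Equation (6) gives

$$
\Delta^{\rm C}\le z_0\Big[1+\Big(\frac2{L-2}-\frac{2J^2}{\gamma^2}\Big)\epsilon^2+O(\epsilon^3)\Big].
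$$

*Open chain.* For arbitrary $u$, let $y'=\sum_{n=2}^{L-2}A_nf/(2\gamma-z)$ and $I=\langle y',(D-z)y'\rangle$. Uniformly in $\epsilon$, $I$ is comparable to $\sum_{n=2}^{L-2}|f_{n+1}-f_n|^2$.

Use $y+ty'$ in Eq. (7). The last term is at most $(1+\epsilon^{1/3})Y^{\rm O}+O(t^2\epsilon^{-1/3})I$. Choosing $t=c\epsilon^{1/3}$ with a small constant $c$ gives

$$
q_z(u)\ge-z\|f\|^2+r(z)S-(1+\epsilon^{1/3})Y^{\rm O}+c\epsilon^{1/3}I .
$$

Since $f$ has mean zero,

$$
\|f\|^2\le\sum_np_n|f_n-f_2|^2\le(1+\epsilon^{7/3})S+O(\epsilon^{-1/3})I .
$$

As $z=O(\epsilon)$, the total coefficient of $I$ is positive for small $\epsilon$. Equation (6) now gives

$$
\Delta^{\rm O}\ge z_0\Big[1-\frac{3J^2}{2\gamma^2}\epsilon^2-O(\epsilon^{7/3})\Big].
$$

Dividing the two bounds proves Eq. (11).

### IV. Proof of the barrier estimate (13)

Define

$$
\mathcal D(f)=\sum_{\{a,a'\}}\min\{p(a),p(a')\}\,|f(a)-f(a')|^2,
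$$

where the sum runs over pairs related by one nearest-neighbor jump. By Eq. (4),

$$
\frac{J^2}{2\gamma}e^{-h_*/2}\,\mathcal D(f)\le\langle f,Mf\rangle\le\frac{J^2}\gamma\,\mathcal D(f).
$$

We show by a test function and canonical paths [18,21] that $\max_f\mathrm{Var}(f)/\mathcal D(f)=e^{b+O(\ln L+h_*)}$. Equation (13) then follows from Eq. (9), using $T\ge1/\|D\|\ge e^{-h_*/2}/(4\gamma L)$ when $T_{\rm cl}<4/\gamma$.

Let $\mathcal F$ be a set of $N$ sites with the largest $X_n$. A *defect* is a particle outside $\mathcal F$ or a hole inside it. The two types are equally numerous, and $p(a)\propto\exp(-\sum_{\text{defects}}V_n)$. The site energy $E_n=\mu-X_n$ equals $V_n$ outside $\mathcal F$ and $-V_n$ inside it. Adjacent sites on opposite sides of the boundary of $\mathcal F$ both have $V\le h_*$.

*Lower bound.* Annihilating a defect at $n$ with an opposite defect multiplies $p$ by at least $e^{V_n}$, and this map is at most $L$-to-one. Hence a defect at $n$ has probability at most $Le^{-V_n}$. Applying the map twice shows that two given sites are free of defects with probability at least $(L+1)^{-2}$.

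If $b\le h_*$, the bound $\mathrm{Var}(f)\ge\mathcal D(f)/(2L)$ suffices. Otherwise choose adjacent sites $k\in\mathcal F$ and $k'\notin\mathcal F$. For one endpoint $i$ of a maximizing pair in Eq. (12), every path from $i$ to $k$ reaches the height $b+V_i$. The component of $\{V<b+V_i\}$ containing $i$ therefore contains neither $k$ nor $k'$.

Let $f$ count the particles in this component. A jump that changes $f$ creates or removes a defect at one of at most two sites with $V\ge b+V_i$. Thus $\mathcal D(f)\le2Le^{-b-V_i}$.

Creating a pair of defects at $i$ and at the appropriate one of $k,k'$ changes $f$ by one and costs at most $V_i+h_*$. Thus $\mathrm{Var}(f)\ge e^{-V_i-h_*}/[2(L+1)^2]$. The ratio gives the lower bound.

*Upper bound.* On a ring, deleting a link at a maximum of $V$ leaves $b$ unchanged and does not increase $\mathcal D$. It suffices to treat a path.

Put $\kappa=\ln(4L^2)$. Call a site *soft* if $V_n\le\kappa$ and *hard* otherwise. A move $a\to a^{ij}$ of a particle from $i$ to an empty site $j$ is *admissible* if no hard defect lies strictly between them and either

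1. both $i$ and $j$ are soft, or
2. both $i$ and $j$ are defects.

Let $\mathcal A(f)=\sum p(a)|f(a)-f(a^{ij})|^2$, summed over admissible moves. We first bound the variance by $\mathcal A$, and then $\mathcal A$ by $\mathcal D$.

Let $\Omega_0$ be the set of configurations without hard defects, and let $\bar f$ be the conditional mean of $f$ on it. Let $U_0$ and $U_1$ be the sums of $p|f-\bar f|^2$ over $\Omega_0$ and its complement.

On $\Omega_0$, let particles on soft sites jump to each empty soft site $j$ at rate $e^{-E_j}\in[e^{-\kappa},e^\kappa]$. This chain is reversible for $p$. Take two copies differing in the position of one particle. Give matched particles the same jump attempts, and do likewise for the two unmatched ones. The copies never differ in more than one particle, and they merge at rate at least $e^{-\kappa}$. Path coupling [21] gives a gap of at least $e^{-\kappa}$, so $U_0\le e^{2\kappa}\mathcal A$.

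For $a\notin\Omega_0$, annihilate a closest pair of opposite defects of which at least one is hard. By minimality this move is admissible. It multiplies $p$ by at least $e^\kappa$ and is at most $L^2$-to-one. Therefore $U_1\le2\mathcal A+2L^2e^{-\kappa}(U_0+U_1)$, and

$$
\mathrm{Var}(f)\le U_0+U_1\le(4+2e^{2\kappa})\,\mathcal A(f).
$$

Now consider an admissible move with $i<j$; the other case is its mirror image. Put $\tilde a=a-\delta_i$, and let $i=j_0<\dots<j_r=j$ be the empty sites of $\tilde a$ in $[i,j]$. Pass from $\tilde a+\delta_{j_l}$ to $\tilde a+\delta_{j_{l+1}}$ by moving the vacancy $n$ from $j_{l+1}$ to $j_l$. The whole move takes at most $L$ steps. The configurations visited are $\tilde a+\delta_{j_l}+\delta_{j_{l+1}}-\delta_n$, with excess energy

$$
\delta E=E_{j_l}+E_{j_{l+1}}-E_n-E_i .
$$

When $n$ is an endpoint of $[j_l,j_{l+1}]$, this reduces to $E_{j'}-E_i$, where $j'$ is the other endpoint. When $n$ is interior, both endpoints neighbor occupied sites that are not hard defects. In that case $E_{j_l},E_{j_{l+1}}\le\kappa+h_*$.

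In case 1, Eq. (12) gives $V\le b+2\kappa$ on $[i,j]$. Hence $\delta E\le b+5\kappa+2h_*$.

In case 2, $E_i=V_i$. Let $k$ be the last site of $[i,j]$ outside $\mathcal F$, so that $V_k\le h_*$. Then $V\le b+V_i+h_*$ on $[i,k]$, and $E\le0$ on $(k,j]$.

- For an endpoint configuration, $\delta E\le b+h_*$.
- For interior $n\le k$, $\delta E\le b+2\kappa+3h_*$.
- For interior $n>k$, we have $j_{l+1}\in\mathcal F$ and $V_n\le b+h_*-E_{j_{l+1}}$. Hence $\delta E\le b+\kappa+2h_*$.

Every configuration visited thus has weight at least $p(a)e^{-b-5\kappa-3h_*}$. A directed step and the labels $(i,j,j_l,j_{l+1},n)$ determine $a$, so each pair $\{a,a'\}$ is used at most $2L^5$ times. Cauchy–Schwarz along the paths gives

$$
\mathcal A(f)\le2L^6e^{b+5\kappa+3h_*}\,\mathcal D(f),
$$

which completes the proof.

### V. Joint law of the open and cyclic barriers

*Low filling.* Let $V=\max B-B$. By Vervaat's theorem [22], the function $V_*-V$, read cyclically from the maximum of $V$, is a normalized Brownian excursion. The original endpoint, or *cut*, is an independent uniform time.

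Split the excursion at its summit into two legs, each read upward from $0$ to $V_*$. By Eq. (12), $b^{\rm C}$ is the largest drop of either leg below its running maximum. Likewise, $b^{\rm cut}$ is the running maximum at the cut of the leg containing it.

For bridges of duration $\zeta$, define

$$
[F]_k=\int_0^\infty\frac{d\zeta}{\sqrt{2\pi\zeta}}\,e^{-k^2\zeta/2}\,\mathbb E_\zeta F .
$$

Since $[1]_1=1$, a scale-invariant event has probability equal to its weight at $k=1$. The underlying measure is Itô's excursion measure, of duration density $(2\pi\zeta^3)^{-1/2}$, with a cut chosen by Lebesgue measure.

By Williams' decomposition [23], the height $v$ has measure $dv/v^2$. Given $v$, the legs are independent three-dimensional Bessel processes stopped at $v$. The Laplace weight of one leg with no drop exceeding $y$ is $v\phi_y(v)$, where

$$
\phi_y(v)=\begin{cases}\dfrac{k}{\sinh kv},&v\le y,\\[2mm] \dfrac{k}{\sinh ky}\,e^{-(v-y)k\coth ky},&v>y .\end{cases}
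$$

The first line is the Bessel hitting-time transform. For the second, the Bessel law from $y$ to $v$ is $v/y$ times the Brownian law on paths avoiding zero. Brownian motion rises by $d$ before suffering a drop of size $y$ with Laplace weight $e^{-dk\coth ky}$ [24].

The event $b^{\rm cut}\le s$ means that the cut precedes the hitting time of $\min\{s,v\}$ on its leg. Put $t_y=-k^{-1}\partial_k\ln\phi_y$. The strong Markov property at that hitting time gives the joint law

$$
\Xi(y,s):=[b^{\rm C}\le y,\ b^{\rm cut}\le s]_k=2\int_0^\infty\phi_y(v)^2\,t_y(\min\{s,v\})\,dv .\tag{S1}
$$

Set $k=1$; other values follow by scaling. Then

$$
t_y(v)=\begin{cases}v\coth v-1,&v\le y,\\ y\coth y-1+(v-y)\big(\coth y-y/\sinh^2y\big),&v>y,\end{cases}
$$

and $\int_y^\infty\phi_y^2\,dv=1/\sinh2y$. Integration gives

$$
[b^{\rm O}\le y]_1=\Xi(y,y)=\tanh y,\qquad [b^{\rm C}\le y]_1=\Xi(y,\infty)=\coth2y-\frac{2y}{\sinh^22y}.
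$$

The first expression is the Green function at the origin of Brownian motion killed at $\pm y$, and so equals $[\max|B|\le y]_1$. The second equals $[V_*\le2y]_1$, because Eq. (S1) without constraints gives $[V_*\le v]_1=\coth v-v/\sinh^2v$. Uniqueness of Laplace transforms identifies the two marginals. Their standard series [19] are Eq. (16).

For $s\ge y$, Eq. (S1) gives

$$
[b^{\rm C}\le y,\ b^{\rm cut}>s]_1=\frac{\coth y-y/\sinh^2y}{2\cosh^2y}\,e^{-2(s-y)\coth y}.
$$

Differentiate in $s$ and let $y\uparrow s$. On the event $b^{\rm C}<b^{\rm cut}$, the weight density of $b^{\rm cut}$ is then

$$
\varrho(s)=\frac1{\sinh^2s}-\frac{s}{\sinh^3s\,\cosh s}=\frac{s}{\sinh s\cosh s}-\frac{s\coth s-1}{\sinh^2s}.
$$

The last two terms integrate to $\pi^2/8$ and $1/2$. Hence

$$
\Pr(b^{\rm cut}>b^{\rm C})=\int_0^\infty\varrho(s)\,ds=\frac{\pi^2}8-\frac12 .
$$

For $s<y$, Eq. (S1) gives $\partial_y\Xi=4(s\coth s-1)/\sinh^22y$. Therefore

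$$
\Pr(b^{\rm cut}<b^{\rm C})=\int_0^\infty\frac{y\coth y-1}{\sinh^2y\,\cosh^2y}\,dy=\frac32-\frac{\pi^2}8 .
$$

The two probabilities sum to one, so ties have probability zero. This proves Eq. (17).

*Uniformly random filling.* For uniform $\nu$, the level $\mu_\nu$ has the law of $B$ evaluated at an independent uniform time. By cyclic invariance of the bridge, $V$ is then the modulus of a bridge with an independent uniform cut. We again choose the cut by Lebesgue measure. The total weight is $[\zeta]_1=1$.

The bridge measure $(2\pi\zeta)^{-1/2}d\zeta\,\mathbb P_\zeta$ is the law of Brownian motion stopped at its inverse local time, integrated over that local time [23]. Excursions restricted to heights below $s$ have Laplace exponent $k\coth ks$. Integrating the local times before and after the highest excursion gives the factor $\tanh^2(ks)/k^2$.

Suppose the cut lies in the highest excursion. Read downward from the summit, its legs are again Bessel processes, by Williams' time reversal [23]. The event $b^{\rm C}<b^{\rm cut}=s$ additionally requires all other excursions to be lower than $s$. Its weight density is $\varrho(s)\tanh^2s$.

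Suppose instead that the cut lies outside the highest excursion. Then $b^{\rm cut}=V_*>b^{\rm C}$ almost surely, and the weight density of $V_*=s$ is

$$
-\frac1{\sinh^2s}\,\partial_k\frac{\tanh^2ks}{k^2}\bigg|_{k=1}=2\varrho(s)\tanh^2s .
$$

Adding the two cases gives

$$
\Pr(b^{\rm O}>b^{\rm C})=3\int_0^\infty\Big(\frac1{\cosh^2s}-\frac{s}{\sinh s\,\cosh^3s}\Big)ds=\frac92-\frac{3\pi^2}8,
$$

which is Eq. (18).
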